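\documentclass{article}
\usepackage{times}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm,url}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rnd}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large Balanced Allocations: The Exact Gap in the Heavily Loaded Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the distribution of the maximum load of the $d$-choice process for every number $m\ge n$ of balls, up to an error that is polynomially small in the number $n$ of bins. The sharpest earlier bound, due to Berenbrink et al., places the gap between the maximum and the average load at $\log_d\log n+O(1)$. We identify the $O(1)$ term. When $m/n\to\infty$, the maximum load is with high probability the integer nearest to $m/n+\log_d\log n+\omega(\log_d\log n)+o(1)$, where $\omega$ is a periodic function determined by a traveling wave. The proof also gives the asymptotic law of the gap for weighted balls, provided that the weights have enough moments or a regularly varying tail of index below $-2$.
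\end{abstract}

\section{Some History}

Greedy$[d]$ places balls one after another into $n$ bins. A ball inspects $d$ independent uniform bins and joins the lightest. Equivalently, it joins the $i$th heaviest bin with probability $p_i=(i/n)^d-((i-1)/n)^d$. In this form the rule makes sense for every real $d>1$, and we fix such a $d$. After $m$ balls we write $M_m$ for the maximum load, $A_m$ for the average load and $G_m=M_m-A_m$ for the \emph{gap}. We put $t=m/n$.

For $m=n$ the gap is $\log_d\log n+O(1)$ with high probability, as Azar et al.~\cite{ABKU99} showed by layered induction; see also \cite{KLM92}. Berenbrink et al.~\cite{BCSV06} extended this to all $m$. Talwar and Wieder~\cite{TW14} then gave a short proof that $\Ex G_m\le\log_d\log n+O(\log\log\log n)$. They bound the gap crudely at an earlier time, using the potential function of \cite{PTW15}, and run the induction on the balls that follow. None of these results determines the additive constant. Luczak and McDiarmid~\cite{LM05} proved concentration on two values in a model where balls also depart, so that the average load stays bounded.

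Less is known when the balls have independent random weights. A finite variance and a smoothness condition give a gap bound independent of $m$ \cite{TW07}, and an exponential moment gives $O(\log n)$ \cite{PTW15,LS23}. Better upper bounds for concentrated weights are sketched in \cite{TW14}, for $m=\Omega(n\log n)$. The restriction on $m$ arises because majorization fails for weighted balls \cite{BFHM08}.

A separate line of work describes the bulk of the bins. Mitzenmacher~\cite{Mit96} used differential equations for $m=O(n)$. For particles that jump at rates depending on their rank, the mean-field equation, its traveling waves and the attraction to them were studied in \cite{GMP95,GSS96,Sto20}. Stolyar~\cite{Sto22} proved that the stationary empirical distribution converges to the wave when the jumps have a positive density and $2+\chi$ moments. Jonckheere and Shneer~\cite{JS26} construct such waves from a distributional fixed-point equation, including for a two-choice rule. Convergence of the empirical distribution does not locate the heaviest bin. We show that the wave remains accurate down to the scale $1/n$, where that bin is found.

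To state the results, let the weights be independent copies of $W>0$, with $\Ex W=1$. A \emph{tail function} is a function $y\mapsto\Pr[Y>y]$, and its \emph{mean} is $\Ex Y$. The mean-field equation for the fraction of bins with load above $y$ is
\begin{equation}\label{eq:mf}
\partial_t v(t,y)=\Ex\,v(t,y-W)^d-v(t,y)^d .
\end{equation}
Let $v^0$ be the solution with $v^0(0,y)=\ind_{y<0}$. If $\Ex W^2<\infty$, the \emph{wave} $\phi$ is the unique tail function of mean zero satisfying
\begin{equation}\label{eq:wave}
\phi(x)=\Ex\int_{x-W}^x\phi(z)^d\,\ud z .
\end{equation}
Let $h$ be the largest number with $W\in h\mathbb Z$ almost surely, and put $h=0$ if there is none. For $h>0$ let $\rnd z$ be the multiple of $h$ nearest to $z$, with ties rounded up. For $h=0$ let $\rnd z=z$.

\begin{theorem}\label{thm:unit}
Let $W=1$. There are $\delta=\delta(d)>0$ and a continuous function $\omega=\omega_d$ of period one such that the following hold uniformly in $m\ge n$.
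\begin{enumerate}
\item[(a)] For every integer $k$,
\[\Pr[M_m\le k]=\exp(-n\,v^0(t,k))+O(n^{-\delta}).\]
If $t\ge\log^4n$, then $v^0(t,k)$ may be replaced by $\phi(k+\frac12-t)$.
\item[(b)] There is an integer $k=k(m,n)$ such that $M_m\in\{k,k+1\}$ with probability $1-O(n^{-\delta})$.
\item[(c)] Let $x_n=\log_d\log n+\omega(\log_d\log n)$ and fix $\eta>0$. If $t\to\infty$ with $n$, then with probability $1-o(1)$
\[\rnd{t+x_n-\eta}\le M_m\le\rnd{t+x_n+\eta}.\]
The same bounds hold for $\Ex M_m$ up to an additive $o(1)$.
\end{enumerate}
\end{theorem}

For weighted balls, let $Z_n$ be the maximum of $n$ independent samples with tail function $\phi$, independent of the process. The L\'evy distance between random variables $U$ and $V$ is the infimum of those $\eta$ for which $\Pr[U\le x-\eta]-\eta\le\Pr[V\le x]\le\Pr[U\le x+\eta]+\eta$ for all $x$.

\begin{theorem}\label{thm:weighted}
Let $\delta$ be as above and let $p=2+6/\delta$.
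\begin{enumerate}
\item[(a)] For every $W$, every $y$ and $1\le t\le n^\delta$, we have $\Pr[M_m\le y]=\exp(-n\,v^0(t,y))+O(n^{-\delta})$.
\item[(b)] The L\'evy distance between $G_m$ and $\rnd{A_m+Z_n}-A_m$ tends to zero as $n\to\infty$, uniformly in $m$, in each of these cases:
\begin{enumerate}
\item[(i)] $\Ex e^{cW}<\infty$ for some $c>0$, and $t\ge\log^4n$;
\item[(ii)] $\Ex W^p<\infty$ and $t\ge n^\delta$;
\item[(iii)] $\Pr[W>w]$ is regularly varying with index $-\alpha<-2$, and $t\ge n$.
\end{enumerate}
In cases (i) and (ii) the distance is $O(n^{-\delta})$ if $h>0$.
\end{enumerate}
\end{theorem}

Thus, apart from rounding, the gap behaves like the largest of $n$ independent samples from the wave. For example, weights uniform on $\{1,2\}$ give a gap of $2\log_d\log n+\Theta(1)$ or, more precisely, a gap within an additive constant of $2\log_d\log n$, for every $m\ge n$. For exponential weights and $d=2$, the variable $G_m-\log n$ is asymptotically standard Gumbel.

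\section{The Proof}

We keep the plan of \cite{TW14}: a crude bound at an earlier time, followed by a layered induction. Our induction bounds the \emph{relative error} of the mean-field approximation, and this needs only a constant number of layers.

Throughout, $n$ is large. Constants $C,c>0$ may change from line to line. They may depend on $d$, on the law of $W$, and on the parameters $q$ and $\e$ below, but never on $n$ or $m$.

Let $X_1(m)\ge\dots\ge X_n(m)$ be the loads minus $A_m$. The crude bound is our first tool. It is proved in Appendix~\ref{sec:potential}.

\begin{theorem}\label{thm:moments}
If $q\ge1$ and $\Ex W^{q+1}<\infty$, then $\Ex\sum_i|X_i(m)|^q\le Cn$ for all $m$.
\end{theorem}

Write $\D f(y)=\Ex_Wf(y-W)-f(y)$, where $\Ex_W$ averages over a fresh weight. Equation \eqref{eq:mf} reads $\partial_tv=\D(v^d)$. If we extend $z^d$ by constants outside $[0,1]$, this is a Lipschitz differential equation on bounded Borel functions, so it has unique global solutions. The difference $u=v-\tilde v$ of two solutions satisfies
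\begin{equation}\label{eq:linear}
\partial_tu=\D(au),\qquad a=\frac{v^d-\tilde v^d}{v-\tilde v}\in[0,d],
\end{equation}
with $a=dv^{d-1}$ where $v=\tilde v$. This is the equation for the density of a particle that, when at $y$, jumps by a fresh weight at rate $a(t,y)$. Such a particle is known in particle systems as a second-class particle. The solution operator of \eqref{eq:linear} therefore preserves positivity and integrals. We record three standard consequences.
\begin{enumerate}
\item[(F1)] The flow preserves order. Comparing a solution with constants and with its own translates shows that tail functions remain tail functions. Such solutions are nondecreasing in $t$.
\item[(F2)] The integral $\int(v-\tilde v)_+\,\ud y$ is nonincreasing in $t$.
\item[(F3)] The mean of $v(t,\cdot)$ grows at rate $\int\D(v^d)\,\ud y=\Ex W=1$.
\end{enumerate}
The next two statements are proved in Appendix~\ref{sec:wave}.

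\begin{lemma}\label{lem:wave}
If $\Ex W^2<\infty$, the wave exists and is unique. It is $1$-Lipschitz with values in $(0,1)$, and $\phi(y-t)$ solves \eqref{eq:mf}. Put $g=-\log\phi$.
\begin{enumerate}
\item[(a)] For some $\theta>0$ we have $1-\phi(x)\le Ce^{\theta x}$, and $g(x+z)\le e^{\theta z}g(x)$ for $z\ge0$.
\item[(b)] If $\Ex W^q<\infty$ with $q\ge 2$, then $\phi(x)\le Cx^{1-q}$ for $x>0$. If $W$ has an exponential moment, then $\phi(x)\le Ce^{-cx}$.
\item[(c)] If $W=1$, there is a positive convex function $\Gamma$ with $\Gamma(x+1)=d\,\Gamma(x)$ for all $x$ and $|g(x)-\Gamma(x)|\le C(1+x)$ for $x\ge0$.
\end{enumerate}
\end{lemma}

Let $\hat y=h\lfloor y/h\rfloor+h/2$ if $h>0$, and $\hat y=y$ if $h=0$. Define
\[
\Phi_t(y)=\phi(\hat y-t),\qquad \tau(L)=\int_L^\infty\phi+\int_{-\infty}^{-L}(1-\phi).
\]
Then $\Phi$ solves \eqref{eq:mf}. Moreover $\Phi_t$ has mean $t$. Indeed, when $h>0$, its mean minus $t$ is constant by (F3), and averaging over $t\in[-h/2,h/2]$ shows that this constant is the mean of $\phi$. Our second tool says that the mean-field equation forgets its initial condition quickly.

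\begin{theorem}\label{thm:converge}
Suppose $\Ex W^2<\infty$. Let $\e=0$ if $h>0$, and fix $\e\in(0,1)$ if $h=0$. Let $v(0,\cdot)$ be the tail function of a law with mean $A$ that is supported in $[A-L,A+L]$, and also in $h\mathbb Z$ if $h>0$. If $L\ge C$, then for all $t\geq 0$ and all $y$,
\[
\Phi_{A+t-2\e}(y)-\Delta\le v(t,y)\le\Phi_{A+t+2\e}(y)+\Delta,\qquad \Delta=C\tau(L/2)+Ce^{-t/(CL^2)}.
\]
\end{theorem}

After polynomially many rounds $\Delta$ is far below $1/n$, so this theorem controls even the extreme tail. It remains to compare the process with \eqref{eq:mf} over that many rounds. Let $\ell\ge0$ be the least integer with $d^{\ell+1/2}\ge4$, and set
\[
\sigma=\min\{\tfrac14,\tfrac12(1-d^{-1/2})\},\qquad \delta=\frac{\sigma}{\ell+7},\qquad T=n^\delta,\qquad\beta=n^{-1/\sqrt d}.
\]
The following lemma is the center of the proof. It assumes nothing about the initial loads or the higher moments of $W$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

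\begin{lemma}\label{lem:window}
Start from any loads and throw $nt$ balls, where $1\le t\le T$. Let $s(r,y)$ be the fraction of bins with load above $y$ after $\lfloor rn\rfloor$ of these balls, and let $v$ solve \eqref{eq:mf} with $v(0,\cdot)=s(0,\cdot)$. Then for all $y$ and all $q\ge2$,
\begin{equation}\label{eq:relative}
\|s(t,y)-v(t,y)\|_q\le CT^{-4}\max\{v(t,y),\beta\}.
\end{equation}
If $s(0,y)=0$, then
\begin{equation}\label{eq:void}
\bigl|\Pr[s(t,y)=0]-e^{-nv(t,y)}\bigr|\le C/T .
\end{equation}
\end{lemma}

The idea is as follows. An additive error bound gives a good relative bound wherever $v$ exceeds a small negative power of $n$. Balls cross a level at a rate governed by $d$th powers, so one layer extends the relative bound from values above $z$ to values above $z^d$, at the cost of a factor $T$. Once $z^d$ is below $1/n$, we know the rate at which the \emph{first} bin crosses a level.

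\begin{proof}
Put $u=s-v$ and $f=s^d-v^d$, and define
\[
\xi(r,y)=s(r,y)-s(0,y)-\int_0^r\D(s^d)(r',y)\,\ud r',\qquad
\Lambda(r,y)=\int_0^r\Ex_Ws(r',y-W)^d\,\ud r'.
\]
A ball raises $s(\cdot,y)$ by $1/n$ with conditional probability $\D(s^d)(\cdot,y)$. Hence $n\xi(i/n,y)$ is a martingale in $i$. Its increments are bounded by one, and its conditional variances sum to at most $n\Lambda(i/n,y)$. Between these times $\xi$ moves by at most $1/n$.

For a martingale $N$ started at zero, with increments bounded by one and conditional variances summing to $V$, the Burkholder--Rosenthal inequality \cite{Bur73} gives $\|N\|_q\le C_q(\|V\|_q^{1/2}+1)$. Therefore
\begin{equation}\label{eq:noise}
\|\xi(r,y)\|_q\le C\sqrt{\|\Lambda(r,y)\|_q/n}+C/n .
\end{equation}
In particular $\|\xi\|_q\le C\sqrt{T/n}$. We also have
\begin{equation}\label{eq:error}
\tilde u(r,y):=u(r,y)-\xi(r,y)=\int_0^r\D f(r',y)\,\ud r'.
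\end{equation}

\medskip\noindent{\bf The base case.}
If $|u|>|\xi|$, then $\tilde u$ has the sign of $f$. Otherwise $|f|\le d|\xi|$. So for almost every $r$,
\[
\partial_r|\tilde u(r,y)|\le\Ex_W|f(r,y-W)|-|f(r,y)|+2d|\xi(r,y)|.
\]
Fix $r_0\le t$ and let $H(y)=\int_0^{r_0}e^{-r/T}|f(r,y)|\,\ud r$. Multiply the inequality by $e^{-r/T}$, integrate by parts, and use $|\tilde u|\ge|f|/d-|\xi|$. This gives
\[
e^{-1}|\tilde u(r_0,y)|+\Bigl(1+\frac1{dT}\Bigr)H(y)\le\Ex_WH(y-W)+3d\int_0^{r_0}|\xi(r,y)|\,\ud r .
\]
Drop the first term, take norms, and take the supremum over $y$. We obtain $\sup_y\|H(y)\|_q\le CT^{5/2}n^{-1/2}$. The same inequality now bounds $\tilde u$, and hence
\begin{equation}\label{eq:base}
\|u(r,y)\|_q\le CT^3n^{-1/2}\qquad\text{for all }r\le t\text{ and all }y.
\end{equation}

\medskip\noindent{\bf The layers.}
Let $\beta_j=\beta^{d^{j-\ell}}$ and $R_j=T^{j+3}n^{-\sigma}$. For $0\le j\le\ell$ we have $R_j\le T^{-4}$ and $n\beta_j\ge n^{2\sigma}$. We claim that for these $j$, and for every $q\geq2$,
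\begin{equation}\label{eq:layer}
\|u(r,y)\|_q\le CR_j\max\{v(r,y),\beta_j\}\qquad\text{for all }r\le t\text{ and all }y.
\end{equation}
The case $j=\ell$ gives \eqref{eq:relative}. The case $j=0$ follows from \eqref{eq:base}, since $\beta_0\ge n^{-1/4}$.

Assume \eqref{eq:layer} for $j$. We have $|f|\le C(v^{d-1}|u|+|u|^d)$, so using the hypothesis for both $q$ and $qd$ gives $\|f\|_q\le CR_j(v^d+\beta_{j+1})$. By \eqref{eq:mf} and (F1),
\begin{equation}\label{eq:flux}
\bar\Lambda(r,y):=\int_0^r\Ex_Wv(r',y-W)^d\,\ud r'=v(r,y)-v(0,y)+\int_0^rv(r',y)^d\,\ud r'\le2Tv(r,y).
\end{equation}
Minkowski's inequality then yields
\begin{equation}\label{eq:fluxerror}
\|\Lambda(r,y)-\bar\Lambda(r,y)\|_q+\int_0^r\|f(r',y)\|_q\,\ud r'\le CTR_j\max\{v(r,y),\beta_{j+1}\}.
\end{equation}
By \eqref{eq:error}, the same bound holds for $\|\tilde u(r,y)\|_q$. It also follows that $\|\Lambda\|_q\le CT\max\{v,\beta_{j+1}\}$. For $j<\ell$, \eqref{eq:noise} therefore gives $\|\xi\|_q\le C\sqrt T\,n^{-\sigma}\max\{v,\beta_{j+1}\}$. Adding the bounds for $\tilde u$ and $\xi$ proves \eqref{eq:layer} for $j+1$.

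\medskip\noindent{\bf The first crossing.}
We finish with a Poisson approximation by compensators, in the manner of \cite{Bro83}. Suppose $s(0,y)=0$. Let $E_i$ be the event that $s(i/n,y)=0$, and let $\pi_i=\Ex_Ws(i/n,y-W)^d$. On $E_i$, the next ball destroys this event with conditional probability $\pi_i$. Put
\[
\lambda_i=\sum_{l<i}\pi_l,\qquad\lambda=\lambda_{nt}=n\Lambda(t,y),\qquad\bar\lambda=n\bar\Lambda(t,y),\qquad\lambda^*=nv(t,y).
\]
Since $n\beta_{\ell+1}\le1$, \eqref{eq:fluxerror} with $j=\ell$ and \eqref{eq:flux} give
\begin{equation}\label{eq:hazard}
\|\lambda-\bar\lambda\|_2\le CT^{-3}(\lambda^*+1),\qquad \lambda^*\le\bar\lambda\le\lambda^*+nT(\lambda^*/n)^d .
\end{equation}
If $\lambda^*>T$, then $\lambda\ge T/2$ with probability $1-O(T^{-3})$. As $\ind_{E_i}e^{\lambda_i}$ is a supermartingale, $\Pr[E_{nt},\lambda\ge T/2]\le e^{-T/2}$. So both terms in \eqref{eq:void} are $O(1/T)$.

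Now let $\lambda^*\le T$. Since $(d+2)\delta\le d-1$, we have $\bar\lambda-\lambda^*\le1/T$. Consider $Y_i=\ind_{E_i}\exp(-(\bar\lambda-\lambda_i)_+)$. Split $\pi_i=\pi_i'+\pi_i''$, where $\pi_i'=\min\{\pi_i,(\bar\lambda-\lambda_i)_+\}$. The conditional expected increment of $Y_i$ has absolute value at most
\[|(1-\pi_i)e^{\pi_i'}-1|\le\pi_i^2+e\pi_i''.\]
Moreover $\sum_i\pi_i''=(\lambda-\bar\lambda)_+$, $Y_0=e^{-\bar\lambda}$ and $|Y_{nt}-\ind_{E_{nt}}|\le(\bar\lambda-\lambda)_+$. Hence
\[
|\Pr[E_{nt}]-e^{-\bar\lambda}|\le e\,\Ex|\lambda-\bar\lambda|+\Ex\sum_{i<nt}\pi_i^2 .
\]
The $\pi_i$ are nondecreasing with increments at most $d/n$, and there are at least $n$ of them. Thus $\lambda\ge n\max_i\pi_i^2/(4d)$, and so $\sum_i\pi_i^2\le C\lambda^{3/2}n^{-1/2}$. By \eqref{eq:hazard} the right side above is at most $CT^{-2}+CT^{3/2}n^{-1/2}\le C/T$.
\end{proof}

Applying the lemma to the last $nT$ balls removes the restriction on $m$.

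\begin{corollary}\label{cor:restart}
Assume (i) or (ii) of Theorem~\ref{thm:weighted}(b), and let $\e$ be as in Theorem~\ref{thm:converge}. Put $m'=\max\{0,m-\lfloor nT\rfloor\}$ and $A'=A_{m'}+(m-m')/n$. With probability $1-O(1/n)$, the history $\F$ of the first $m'$ balls satisfies, for all $y$,
\[
\Pr[\rnd{A'+Z_n+2\e}\le y\mid\F]-\frac CT\le\Pr[M_m\le y\mid\F]\le\Pr[\rnd{A'+Z_n-2\e}\le y\mid\F]+\frac CT .
\]
\end{corollary}

\begin{proof}
If $t\ge T$, take $L=T^{1/3}$, so that $L^{2-p}=n^{-2}$. Theorem~\ref{thm:moments} with $q=p-1$ shows that $\max_i|X_i(m')|\le L$ with probability $1-O(1/n)$. If $t<T$, we are in case (i) and $m'=0$; take $L=C\log n$ with $C$ large.

Run \eqref{eq:mf} from the loads after $m'$ balls, for time $t'=(m-m')/n$. In both cases Lemma~\ref{lem:wave} shows that Theorem~\ref{thm:converge} applies with $\Delta=O(n^{-2})$. Also, for each real $z$,
\[\Pr[\rnd{z+Z_n}\le y]=(1-\Phi_z(y))^n=e^{-n\Phi_z(y)}+O(1/n).\]
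For $y\ge A_{m'}+L$ the claim now follows from \eqref{eq:void}. For smaller $y$, note that all three probabilities are monotone in $y$. At $y=A_{m'}+L$ they are $O(1/T)$, because $t'\gg L$ makes $\Phi_{A'\pm2\e}(y)\ge1/2$.
\end{proof}

Two elementary inequalities let us read off the position of the maximum. If $W=1$ and $k\ge0$, then \eqref{eq:wave}, \eqref{eq:mf} and (F1) give
\begin{equation}\label{eq:up}
\phi(x+1)\le\phi(x)^d,\qquad v^0(t,k+1)\le t\,v^0(t,k)^d .
\end{equation}
For any $W$, any solution $v$ consisting of tail functions, and $r'\ge r$, we have $\partial_tv(r',y+w)\ge\Pr[W\ge w]\,v(r,y)^d-v(r',y+w)$. Hence for $0<z\le1$,
\begin{equation}\label{eq:down}
v(r+z,y+w)\ge\tfrac z2\Pr[W\ge w]\,v(r,y)^d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
(a) For $t\le T$ the first formula is Lemma~\ref{lem:window} with empty initial bins. For $t\ge\log^4n$ the formula with $\phi$ is Corollary~\ref{cor:restart}, in which $A'=t$ and $\e=0$. In this range Theorem~\ref{thm:converge} with $L=C\log n$ gives $|v^0-\Phi|=O(n^{-2})$, so the two formulas agree.

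(b) Let $\rho_k=v^0(t,k)$ if $t<\log^4n$, and $\rho_k=\phi(k+\frac12-t)$ otherwise. Take the least $k$ with $\rho_k\le\beta$. Then $n\rho_{k-1}\ge n^{2\sigma}$, while \eqref{eq:up} gives $n\rho_{k+1}\le n^{1-\sqrt d}\log^4n=O(n^{-\delta})$. Now apply (a).

(c) Convexity gives $\Gamma'(x)\ge\Gamma(x)-\Gamma(x-1)=(1-1/d)\Gamma(x)$ for one-sided derivatives. So $\Gamma$ is an increasing bijection onto $(0,\infty)$. Define
\[\omega(z)=\Gamma^{-1}(d^z)-z.\]
This function is continuous with period one, and $\Gamma(x_n)=\log n$. We claim that
\begin{equation}\label{eq:logtail}
-\log\rho_k=(1+o(1))\,\Gamma(k+\tfrac12-t)\qquad\text{whenever }k-t=x_n+O(1).
\end{equation}
For $t\ge\log^4n$ this is Lemma~\ref{lem:wave}(c).

Otherwise choose an integer $k_0$ such that $x_0=k_0+\frac12-t$ satisfies $t^{1/5}\le\Gamma(x_0)<dt^{1/5}$. Then $x_0=O(\log t)$. Also $k\ge k_0$, because $t^{1/5}=o(\log n)$. Theorem~\ref{thm:converge} with $L=t^{1/3}$ has error $O(\exp(-ct^{1/3}))$. Together with Lemma~\ref{lem:wave}(a) and (c), it shows that $-\log v^0(r,k_0)=\Gamma(x_0)+O(\log t)$ for both $r=t$ and $r=t-1/t$.

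Iterate \eqref{eq:up} from time $t$, and iterate \eqref{eq:down} from time $t-1/t$ with $w=1$ and steps $z_i=2^{-i}/t$, $i\geq1$. The result is
\[-\log v^0(t,k_0+j)=d^j\bigl(\Gamma(x_0)+O(\log t)\bigr),\]
uniformly in $j\ge0$. Since $d^j\Gamma(x_0)=\Gamma(x_0+j)$, this proves \eqref{eq:logtail}.

We have $\Gamma(x_n+\eta)\ge e^{c\eta}\log n$ and $\Gamma(x_n-\eta)\le e^{-c\eta}\log n$. Hence $n\rho_k\to0$ for $k=\rnd{t+x_n+\eta}$, and $n\rho_k\to\infty$ for $k=\rnd{t+x_n-\eta}-1$. The bounds on $M_m$ follow from (a).

Finally, Theorem~\ref{thm:moments} gives $\|G_m\|_2\le Cn^{1/q}$ for every $q\geq 2$. By Cauchy--Schwarz, the exceptional event in (b) contributes $o(1)$ to $\Ex G_m$. Outside that event $M_m$ takes only two adjacent values, so the bounds pass to the expectation.
\end{proof}

\section{Extensions}

We now turn to weighted balls. Theorem~\ref{thm:weighted}(a) is Lemma~\ref{lem:window} with empty initial bins.

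\subsection{Weights with Light Tails}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(b), cases (i) and (ii)]
Let $\eta=n^{-1/4}$. In Corollary~\ref{cor:restart}, $A_m-A'$ has mean zero and variance $O(T/n)$. So $|A_m-A'|\le\eta$ with probability $1-O(1/T)$. Applying the corollary at $y=A'+x+\eta$ gives
\[
\Pr[G_m\le x]\le\Pr\bigl[\rnd{A_m+Z_n-\eta-2\e}-A_m\le x+2\eta\bigr]+C/T .
\]
The choice $y=A'+x-\eta$ gives the corresponding lower bound, with the signs of $\eta$ and $\e$ reversed. If $h=0$ we are done, since $\e>0$ is arbitrary.

If $h>0$, then $\e=0$. Lemma~\ref{lem:wave}(a) gives $|\phi'|\le\theta\phi\log(1/\phi)$, so the density $n(1-\phi)^{n-1}|\phi'|$ of $Z_n$ is $O(\log n)$. Given $A_m$, the event on the right says that $Z_n$ is below a threshold. Removing $\eta$ from inside the rounding therefore changes its probability by $O(\eta\log n)=O(1/T)$.
\end{proof}

For $d=2$ and exponential weights, \eqref{eq:wave} implies $\phi'=\phi^2-\phi$, so $\phi(x)=1/(1+e^x)$. Hence
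\[\Pr[G_m\le\log n+x]\to\exp(-e^{-x}),\]
uniformly in $m\ge n\log^4n$. For bounded weights we get the leading constant for every $m\ge n$, including the range left open in \cite{TW14}.

\begin{corollary}\label{cor:bounded}
Let $W$ have essential supremum $B<\infty$. Uniformly in $m\ge n$, with probability $1-o(1)$,
\[(B-o(1))\log_d\log n\le G_m\le B\log_d\log n+C.\]
If $\Pr[W=B]>0$, the lower bound improves to $B\log_d\log n-C$.
\end{corollary}

\begin{proof}
If $t\le\log^4n$, then $A_m=t+o(1)$ with high probability. By Theorem~\ref{thm:weighted}, it therefore suffices to show that both $v^0(t,t+x)$ and $\phi(x)$ are at least $n^{-1/2}$ at the claimed lower bound and at most $n^{-2}$ at the claimed upper bound.

By (F2), the $L^1$ distance between $v^0(t,y)$ and $\phi(y-t)$ stays bounded. So there is a $K>0$ with $v^0(t,t-K)\ge\frac12\ge v^0(t,t+K)$ for all $t$.

For the lower bound, fix $w$ with $\Pr[W\ge w]>0$. Iterating \eqref{eq:down} from time $t-1$, with steps $z_i=2^{-i}$, gives $v^0(t,t-1-K+jw)\ge\exp(-C_wd^j)$. The same argument applies to $\phi(y-t)$. Take $j=\log_d\log n-O_w(1)$, with $w$ close to $B$, or equal to $B$ if possible.

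For the upper bound, \eqref{eq:wave} gives $\phi(x+B)\le\phi(x)^d$, which settles the claim for $\phi$. Choose $\zeta$ with $\phi(K+B-\zeta)\ge\frac12$, and let $\psi(t,y)=\phi(y-t-\zeta)$. Then $v^0\le\psi$ when $K\le y-t\le K+B$. Put $\kappa(t)=\sup_{y\ge t+K}(v^0-\psi)_+(t,y)$. For $y>t+K+B$, equation \eqref{eq:mf} gives
\[(v^0-\psi)_+(t,y)\le d\int_0^t\Ex_W(v^0-\psi)_+(r,y-W)\,\ud r\le d\int_0^t\kappa(r)\,\ud r.\]
By Gronwall's inequality $\kappa=0$. Thus $v^0(t,t+x)\le\phi(x-\zeta)$ for all $x\ge K$.
\end{proof}

\subsection{Weights with Heavy Tails}

Here the gap can exceed the length of our window, but it comes from a single ball. Let $W^*$ have density $\Pr[W>w]$ on $w\ge0$. Then \eqref{eq:wave} reads $\phi(x)=\Ex\,\phi(x-W^*)^d$.

\begin{theorem}\label{thm:heavy}
Let $\Pr[W>w]$ be regularly varying with index $-\alpha<-2$, and define $b=b_n$ by $n\Pr[W^*>b]=1$. For each $z>0$, uniformly in $m\ge n^2$, both $\Pr[G_m\le zb]$ and $\Pr[Z_n\le zb]$ tend to $\exp(-z^{1-\alpha})$.
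\end{theorem}

The limit is continuous and $b\to\infty$, so this proves case (iii) of Theorem~\ref{thm:weighted}(b).

\begin{proof}
By Karamata's theorem, $\Pr[W^*>x]$ is regularly varying with index $1-\alpha$. Thus $b=n^{1/(\alpha-1)+o(1)}$. For $0<\eta<1$,
\[
\phi(-\eta x)^d\Pr[W^*>(1+\eta)x]\le\phi(x)\le\phi(\eta x)^d+\Pr[W^*>(1-\eta)x].
\]
By Lemma~\ref{lem:wave}(b), the term $\phi(\eta x)^d$ is negligible as $x\to\infty$. So $\phi(x)\sim\Pr[W^*>x]$, which proves the claim for $Z_n$.

Now fix $\eta>0$ small in terms of $\alpha$ and $d$. Choose $q\in[1,\alpha-1)$ with $b^q\ge n^{1-\eta/2}$. Put $L=\lceil n^{-\eta}b\rceil$ and $D=L\lceil n^{2\eta}\rceil$, so that $D=o(n)$. Consider the last $nD$ balls, with a checkpoint after every $nL$ of them. The following hold with probability $1-o(1)$.
\begin{itemize}
\item The gap before these balls is at most $D/2$, by Theorem~\ref{thm:moments}.
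\item The average load stays within $1$ of linear growth at unit speed, by Kolmogorov's inequality.
\item At every checkpoint at most $N=n^{(\alpha+3)\eta}$ bins exceed the average by more than $L$. This follows from Theorem~\ref{thm:moments} and a union bound.
\end{itemize}
Call a bin \emph{high} if it exceeds the average by more than $3L$. Loads never decrease, so on these events there are at most $N$ high bins at every step. Over the steps with at most $N$ high bins, the expected weight placed in high bins is at most $nD(N/n)^d=o(b)$.

Let $W_j$ be the weight of ball $j$, and let $Y=\max_j(W_j-(m-j)/n)$ over the last $nD$ balls. For each bin, consider the last of these balls that it received while not high. If there is one, the bin ends at most $Y+o(b)$ above the average. If there is none, it ends at most $-D/2+o(b)$ above the average. Hence $G_m\le Y+o(b)$ with high probability.

Conversely, by Theorem~\ref{thm:moments} a given ball lands more than $L$ below the average with probability $O(1/L)$, independently of its own weight. The expected number of $j$ with $W_j-(m-j)/n>zb$ is $O(1)$. So with high probability $Y>zb$ implies $G_m\ge zb-o(b)$. Finally, since $D/b\to\infty$,
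\[
\Pr[Y\le zb]=\prod_{l=0}^{nD-1}\bigl(1-\Pr[W>zb+l/n]\bigr)=\exp\bigl(-n\Pr[W^*>zb]+o(1)\bigr)\to\exp(-z^{1-\alpha}).\qedhere
\]
\end{proof}

\section{Discussion}

The argument also recovers the polynomial tail bounds of \cite{BCSV06}, which the method of \cite{TW14} does not reach. Let $W=1$, and take $k$ from the proof of Theorem~\ref{thm:unit}(b). By Corollary~\ref{cor:bounded}, $k=t+\log_d\log n+O(1)$. Fix any $c$, and consider the balls after $m'$ as in Corollary~\ref{cor:restart}. Taking $q$ large in Theorem~\ref{thm:moments} and in \eqref{eq:relative} shows that, except with probability $O(n^{-c})$, no load starts above $k$ and the fraction of bins above $k$ never exceeds $T^{1/d}\beta$. As long as this is so, each ball enters such a bin with probability at most $T\beta^d$. Since $nT\cdot T\beta^d\le1/T$, we obtain $\Pr[M_m>k+j]\le n^{-\delta j}+O(n^{-c})$ for every integer $j\ge1$.

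\medskip

One would like Theorem~\ref{thm:weighted}(b) for every weight distribution of finite variance, once $m$ is large enough. This is the weakest hypothesis under which the statement makes sense, because otherwise no solution of \eqref{eq:wave} has a mean (see \eqref{eq:mean} below). We have not proved it for distributions that have few moments and also irregular tails. For those we have Theorem~\ref{thm:weighted}(a) and the bound $\Ex G_m\le Cn^{1/q}$ when $\Ex W^{q+1}<\infty$, which follows from Theorem~\ref{thm:moments}. Theorem~\ref{thm:heavy} shows that the exponent $1/q$ is optimal. We have not optimized $\delta$ or $p$, and we do not know whether $\omega$ is constant.

\appendix

\section{Potential Function}\label{sec:potential}

Here we prove Theorem~\ref{thm:moments}. Stolyar~\cite{Sto22} uses a power of degree $q+1$ to bound the $q$th moment of a stationary distribution. We apply the power to pairwise differences, and then pass to every fixed time by a coupling.

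For $i<j$ write $z_{ij}=X_i-X_j\ge0$, and let $\Psi=\sum_{i<j}z_{ij}^{q+1}$.

\begin{lemma}\label{lem:drift}
The conditional expected change of $\Psi$ caused by one ball is at most $Cn-c\sum_i|X_i|^q$.
\end{lemma}

\begin{proof}
The difference $z_{ij}$ changes by $W$ with probability $p_i$ and by $-W$ with probability $p_j$. For $z\ge0$, Taylor's theorem gives
\[|z\pm W|^{q+1}\le z^{q+1}\pm(q+1)Wz^q+C(W^2z^{q-1}+W^{q+1}).\]
Since $p_i\le d/n$, the expected change is at most
\begin{equation}\label{eq:drift}
-(q+1)\sum_{i<j}(p_j-p_i)z_{ij}^q+\frac Cn\sum_{i<j}(z_{ij}^{q-1}+1).
\end{equation}
All terms of the first sum are nonnegative. Let $k=\lceil n/2\rceil$. If $i\le k$ and $j\ge3n/4$, then $p_j-p_i\ge c/n$ and $z_{ij}\ge|X_i-X_k|$. If $j\ge k$ and $i\le n/4$, then $p_j-p_i\ge c/n$ and $z_{ij}\ge|X_j-X_k|$. Each pair occurs at most twice in these two families, so
\[
\sum_{i<j}(p_j-p_i)z_{ij}^q\ge c\sum_i|X_i-X_k|^q\ge\frac{c'}n\sum_{i<j}z_{ij}^q .
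\]
As $z^{q-1}$ is at most an arbitrarily small multiple of $z^q$ plus a constant, \eqref{eq:drift} is at most $Cn-\frac cn\sum_{i<j}z_{ij}^q$. Now apply Jensen's inequality to $X_i=\frac1n\sum_j(X_i-X_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $Q(m)=\Ex\sum_i|X_i(m)|^q$. Since $\Psi$ is nonnegative and starts at zero, Lemma~\ref{lem:drift} gives $\sum_{l<N}Q(l)\le CnN$ for all $N$.

After $l$ balls, start a second copy $X'$ from empty bins, and give the two copies the same ranks and the same weights. Adding a ball leaves the difference of the two vectors unchanged. Sorting both vectors cannot increase their $\ell_q$ distance, by the rearrangement inequality for convex functions. Hence
\[\sum_i|X_i(l+m)-X_i'(m)|^q\le\sum_i|X_i(l)|^q,\]
and so $Q(m)\le2^q(Q(l)+Q(l+m))$. Averaging over $0\le l<m$ finishes the proof.
\end{proof}

\section{The Traveling Wave}\label{sec:wave}

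Existence of waves and attraction to them are known in related settings \cite{GSS96,Sto20,JS26}. We give complete proofs because we need a rate, and because our weights need not have a density. The construction is the classical monotone iteration for fixed-point equations of branching processes.

\begin{proof}[Proof of Lemma~\ref{lem:wave}, except uniqueness]
Let $\mathcal Tf(x)=\Ex f(x-W^*)^d$, so that \eqref{eq:wave} reads $\mathcal T\phi=\phi$. Choose $\theta>0$ with $d\,\Ex e^{-\theta W^*}=1$. Put $f_0(x)=\exp(-e^{\theta x})$ and $f_{i+1}=\mathcal Tf_i$. Jensen's inequality gives $f_1\ge f_0$, so the $f_i$ increase to a positive nonincreasing fixed point $\phi$.

We claim that for a large $K$ and all $i$,
\[e^{\theta x}-Ke^{2\theta x}\le1-f_i(x)\le e^{\theta x}.\]
The upper bound follows from $f_i\ge f_0$. The lower bound holds for $i=0$. Since $1-(1-z)^d\ge dz-Cz^2$ on $[0,1]$, the bounds for $i$ imply
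\[1-f_{i+1}(x)\ge e^{\theta x}-(dK+C)\,\Ex e^{-2\theta W^*}e^{2\theta x}.\]
As $d\,\Ex e^{-2\theta W^*}<1$, the induction closes when $K$ is large. Hence $\phi<1$ and $\phi(-\infty)=1$. Also $\phi(\infty)=\phi(\infty)^d$ forces $\phi(\infty)=0$.

Differentiating \eqref{eq:wave} gives $-\phi'=\D(\phi^d)\in[0,1]$. So $\phi$ is $1$-Lipschitz and $\phi(y-t)$ solves \eqref{eq:mf}. Moreover,
\begin{equation}\label{eq:mean}
\int(\phi-\phi^d)=\Ex\int\bigl(\phi(x-W^*)^d-\phi(x)^d\bigr)\,\ud x=\Ex W^*=\tfrac12\Ex W^2 .
\end{equation}
Since $z-z^d$ is comparable to $z(1-z)$ on $[0,1]$, the mean of $\phi$ is finite. We translate $\phi$ to make it zero.

(a) The first bound was just shown. For $z\ge0$, the inequality $f(x+z)\ge f(x)^{\exp(\theta z)}$ holds for $f_0$, and $\mathcal T$ preserves it by Jensen's inequality. So it holds for $\phi$.

(b) We use $\phi(x)\le\phi(x/d)^d+\Pr[W^*>(1-1/d)x]$. If $\Ex W^q<\infty$, the last term is $O(x^{1-q})$. For large $x$ we then have $x^{q-1}\phi(x)\le\frac12(x/d)^{q-1}\phi(x/d)+C$, so $x^{q-1}\phi(x)$ is bounded.

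If $W$ has an exponential moment, fix $\kappa>0$ with $\kappa^{d-1}\le\frac12$. Choose $x_0$ large and then $c$ small, so that $\phi(x)\le\kappa e^{-cx}$ on $[x_0/d,x_0]$ and $\Pr[W^*>(1-1/d)x]\le\frac\kappa2e^{-cx}$ for $x\ge x_0$. The bound $\phi(x)\le\kappa e^{-cx}$ then propagates to all $x\ge x_0$.

(c) Now $W^*$ is uniform on $[0,1]$. Powers and convolutions preserve log-concavity, so every $f_i$ is log-concave and $g$ is convex. By \eqref{eq:wave},
\[z\,\phi(x+z)^d\le\phi(x+1)\le\phi(x)^d\qquad(0<z\le1).\]
Take $z=1/(1+g(x))$ and use (a). For $x\geq0$ this gives
\[0\le g(x+1)-dg(x)\le\log(1+g(x))+C\le C(1+x).\]
Therefore $\Gamma(x)=\lim_{j\to\infty}d^{-j}g(x+j)$ exists and has the stated properties.
\end{proof}

To prove convergence, we view the positive and negative parts of $v-\Phi$ as two clouds of particles moving according to \eqref{eq:linear}. Both clouds drift toward the center of the wave. There a fixed fraction of the positive cloud cancels against the negative one.

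\begin{proof}[Proof of Theorem~\ref{thm:converge}]
Let $u$ be either $v-\Phi_{A+t+\e}$ or $\Phi_{A+t-\e}-v$. In both cases $\int u\,\ud y=-\e$ by (F3), and $u$ solves \eqref{eq:linear}. Write $P$ for the solution operator of that equation between the indicated times. Put $\mu(t)=\int u_+\,\ud y$, which is nonincreasing. We abbreviate $\tau=\tau(L/2)$, and we use the moving coordinate $x=y-A-t$.

\medskip\noindent{\bf Step 1: The far tails are small.}
At time zero, both $(v-\Phi_{A+t+2L})_+$ and $(\Phi_{A+t-2L}-v)_+$ have integral at most $\tau$. By (F2) this remains true. It follows that for all $t$,
\begin{equation}\label{eq:far}
\int_{|x|>3L}|u|\,\ud y\le C_0\tau .
\end{equation}

\medskip\noindent{\bf Step 2: The profile becomes narrow.}
Let $Y_t$ have tail function $v(t,\cdot)$. The right side of \eqref{eq:mf} is the tail function of $Y'+W$ minus that of $Y'$, where $Y'$ has tail function $v^d$ and is independent of $W$. Integrating against $2y$ and using (F3) gives
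\[
\frac{\ud}{\ud t}\operatorname{Var}Y_t=\Ex W^2-2\int(v-v^d)\,\ud y\le\Ex W^2-c\,\Ex|Y_t-\Ex Y_t| .
\]
For the inequality we used that $2\int v(1-v)$ is the expected distance between two independent copies of $Y_t$. Since $\operatorname{Var}Y_0\le L^2$, at some time before $L^2$ we have $\Ex|Y_t-\Ex Y_t|\le C$, and hence $\int|u|\le C$. By (F2), $\int|u|\le C$ for all $t\ge L^2$.

For these $t$, monotonicity in $y$ gives $|v-\ind_{x<0}|\le C/|x|$, and the same holds for $\Phi_{A+t\pm\e}$. So the rate $a$ in \eqref{eq:linear} tends to $d$ as $x\to-\infty$ and to $0$ as $x\to\infty$, uniformly in $t$. The drift of $x^2$ for the jumping particle is therefore
\begin{equation}\label{eq:confine}
2x(a-1)+a\,\Ex W^2\le C-c|x| .
\end{equation}

\medskip\noindent{\bf Step 3: Both clouds visit the center.}
Fix $t_1\ge L^2$, and suppose that $\mu:=\mu(t_1)\ge8C_0\tau$. Let $f^\pm=u_\pm(t_1)\ind_{|x|\le3L}$. Integrating \eqref{eq:confine} shows that the average of $\int|x|Pf^\pm$ over the times in $[t_1,t_1+L^2]$ is at most $C\int f^\pm$. Hence there is one time $t_2$ in this interval at which both bounds hold with $2C$ in place of $C$.

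We have $u_\pm(t_2)\le Pu_\pm(t_1)$. By Markov's inequality and \eqref{eq:far}, there is a constant $K\ge1$ with
\[\int_{|x|>K}u_\pm(t_2)\le\frac18\int u_\pm(t_1)+\frac\mu8.\]
Recall that $\int u_-=\int u_++\e$. So either $\mu(t_2)\le\mu/2$, or
\begin{equation}\label{eq:center}
\int_{|x|\le K}u_+(t_2)\ge\frac\mu4\qquad\text{and}\qquad\int_{|x|\le K}u_-(t_2)\ge\frac{\mu+\e}4 .
\end{equation}

\medskip\noindent{\bf Step 4: Cancellation.}
Assume \eqref{eq:center}. We first find $\gamma>0$ and an interval $J$ in $\{|x|\le K+h+1\}$ such that, at time $t_2$, we have $u_-\ge\gamma$ on $J$ and $u_+\le C\gamma$ everywhere.
\begin{itemize}
\item If $h>0$, then $u$ is constant on the cells $[kh,(k+1)h)$. Take $\gamma=\mu/(8K)$, and let $J$ be a cell meeting $\{|x|\le K\}$ on which $u_-\ge\gamma$. Note that $u_+\le\mu/h$.
\item If $h=0$, take $\gamma=\e/(16K)$. Some point with $|x|\le K$ has $u_-\ge2\gamma$. Since $v$ is monotone and $\phi$ is $1$-Lipschitz, $u_-\ge\gamma$ on an interval $J$ of length $\gamma$ on one side of this point. Note that $u_+\le1$.
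\end{itemize}
In both cases the length of $J$ is a constant.

Let $F$ be the law of $W$ restricted to $[0,i_0]$, and let $\nu=\sum_{i=0}^{i_0}F^{*i}$. The group generated by the support of $W$ is $h\mathbb Z$ if $h>0$, and it is dense if $h=0$. By compactness we may fix $i_0$, independently of the position of $J$, so that
\begin{equation}\label{eq:overlap}
(\nu\times\nu)\{(z_1,z_2):y+z_1-z_2\in J\}\ge c\qquad\text{whenever }|x|\le K.
\end{equation}

Now let $P$ run from $t_2$ to $t_2+1$. We have $\Phi_{A+t\pm\e}^{d-1}\le a\le d$, so $a\ge c$ on the bounded range of $x$ that is reachable from $\{|x|\le K+h+1\}$ by $i_0$ jumps of size at most $i_0$. Keep only the paths with such jumps. With $f=u_+(t_2)\ind_{|x|\le K}$, this gives
\[Pu_+\ge c\,f*\nu\qquad\text{and}\qquad Pu_-\ge c\,\gamma\ind_J*\nu.\]
Both $f*\nu$ and $\gamma\ind_J*\nu$ are at most $C\gamma$. Their minimum is therefore at least their product divided by $C\gamma$. By \eqref{eq:overlap} and \eqref{eq:center},
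\[
\mu(t_2)-\mu(t_2+1)=\int\min\{Pu_+,Pu_-\}\ge c\int(f*\nu)(\ind_J*\nu)\ge c\int f\ge c\mu .
\]

\medskip\noindent{\bf Conclusion.}
We have shown that $\mu(t_1+L^2+1)\le\max\{(1-c)\mu(t_1),8C_0\tau\}$ for all $t_1\ge L^2$. Also $\mu(L^2)\le C$. Thus $\mu(t)\le C\tau+Ce^{-t/(CL^2)}$ for $t\ge L^2$. For $t<L^2$ the theorem is trivial, since then $\Delta\ge1$.

If $h>0$, then $u_+\le\mu(t)/h$ pointwise, and we are done. If $h=0$ and $u=v-\Phi_{A+t+\e}$, then monotonicity gives $u\ge v(t,y)-\Phi_{A+t+2\e}(y)$ throughout $[y-\e,y]$. So this difference is at most $\mu(t)/\e$. The lower bound follows in the same way from the other choice of $u$ and the interval $[y,y+\e]$.
\end{proof}

It remains to prove the uniqueness claimed in Lemma~\ref{lem:wave}. Any tail function of mean zero that solves \eqref{eq:wave} is positive and $1$-Lipschitz, and has integrable tails. The proof above used nothing else about $\phi$. So Theorem~\ref{thm:converge} holds for every such solution. Apply it to $v^0$ with $L=t^{1/3}$, let $t\to\infty$, and then let $\e\to0$ if $h=0$. This shows that any two solutions coincide.

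\end{document}
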